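\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{reduction}{Reduction Rule}

\newcommand{\pkg}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CE}{\textsc{Cluster Editing}}
\newcommand{\CEA}{\textsc{CEaMP}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\opt}{opt}

\title{Cluster Editing above $P_3$-packings:\\
tractable for two paths per vertex, hard for three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \CE\ one has to turn a graph into a disjoint union of cliques with few edge insertions and deletions. A packing $\pkg$ of induced $P_3$s that pairwise share at most one vertex certifies that $|\pkg|$ edits are necessary. We study the problem of deciding whether $|\pkg|+\ell$ edits suffice when each vertex lies in at most $c$ members of $\pkg$. Li, Pilipczuk, and Sorge (STACS 2021, TALG 2024) proved NP-hardness for $c=23$ and $\ell=0$, and gave an $n^{2\ell+O(1)}$-time algorithm for $c=2$. They asked for the largest tractable $c$, and whether the case $c=2$ is fixed-parameter tractable. We settle both questions. For $c=3$ the problem is NP-complete with $\ell=0$, even on planar graphs of maximum degree four. For $c=2$ it can be solved in $2^{O(\ell)}n^{O(1)}$ time and has a kernel of size polynomial in $\ell$.
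\end{abstract}

\section{Introduction}

\CE, also known as \textsc{Correlation Clustering} on complete graphs~\cite{BBC}, is a basic model for grouping objects by pairwise similarity. Its input is a graph $G$ and an integer $k$. The question is whether $k$ \emph{edits}, each inserting or deleting one edge, suffice to make every connected component a clique. The problem is NP-hard~\cite{SST}, also for bounded degree~\cite{KU}. It can be solved in $1.62^k n^{O(1)}$ time on $n$-vertex graphs~\cite{Boecker} and has a kernel with $2k$ vertices~\cite{CC,CM}.

Since $k$ tends to be large, van Bevern, Froese, and Komusiewicz~\cite{BFK} proposed to subtract a lower bound from it. Every induced three-vertex path, or $P_3$, must receive an edit. A family of induced $P_3$s is a \emph{modification-disjoint packing} if any two members have at most one common vertex. No edit can then serve two members, which leads to the following problem.

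\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textsc{Cluster Editing above Modification-Disjoint $P_3$ Packing} (\CEA)\\[1mm]
\textbf{Input:} A graph $G=(V,E)$, a modification-disjoint packing $\pkg$ in $G$, and an integer $\ell\ge0$.\\
\textbf{Question:} Do $|\pkg|+\ell$ edits suffice to turn $G$ into a disjoint union of cliques?
\end{minipage}}\medskip

A packing is \emph{$1/c$-integral} if no vertex lies in more than $c$ of its members; for $c=2$ it is called \emph{half-integral}. For $c=1$, van Bevern et al.~\cite{BFK} obtained a $4^\ell n^{O(1)}$-time algorithm and a kernel with $O(\ell)$ vertices. Li, Pilipczuk, and Sorge~\cite{LPS} showed that \CEA\ is NP-hard for $c=23$ and $\ell=0$, and solvable in $n^{2\ell+O(1)}$ time for $c=2$. They left open the range $3\le c\le22$, and also whether the case $c=2$ is fixed-parameter tractable or W[1]-hard. Recently, Froese, Kellerhals, Sommer, Sorge, and Such\'y~\cite{FKSSS} gave a fixed-parameter algorithm and a polynomial kernel for arbitrary packings, with the number of edge deletions as a second parameter. To our knowledge, the bounds of~\cite{LPS} are the best known for the parameter $\ell$ alone.

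\paragraph{Our results.}
We first lower the constant in the hardness result from $23$ to $3$.

\begin{theorem}\label{thm:hard}
\CEA\ is NP-complete for $\ell=0$ and $1/3$-integral packings. This holds even if $G$ is planar, has maximum degree four, and each of its edges belongs to a member of $\pkg$.
\end{theorem}

The reduction of~\cite{LPS} uses cliques with up to $46$ vertices and covers the pairs between them by a design over a finite field. Our clause gadget has only eleven $P_3$s, and its main part is the square of a path.

We then show that the constant $3$ is best possible, also in the parameterized sense.

\begin{theorem}\label{thm:fpt}
For half-integral packings, \CEA\ can be solved in $2^{O(\ell)}n^{O(1)}$ time.
\end{theorem}

\begin{theorem}\label{thm:kernel}
For half-integral packings, \CEA\ has a kernel of size polynomial in $\ell$.
\end{theorem}

Both algorithms are deterministic. They rest on a decomposition of the graph into path-like pieces, each of which can profit from the rest of the graph only at its two ends. The hidden constants, including the degree of the kernel bound, are large and we do not optimize them. Together, the theorems classify every value of $c$.

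\begin{corollary}
Unless $\mathrm{P}=\mathrm{NP}$, the following are equivalent for \CEA\ restricted to $1/c$-integral packings, where $c\ge1$ is a fixed integer: the case $\ell=0$ is polynomial-time solvable; the problem is fixed-parameter tractable in $\ell$; it has a polynomial kernel in $\ell$; $c\le2$.
\end{corollary}

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:intuition} explains the ideas. Theorems~\ref{thm:hard}, \ref{thm:fpt}, and~\ref{thm:kernel} are proved in Sections~\ref{sec:hard}, \ref{sec:fpt}, and~\ref{sec:kernel}, respectively.

\section{Preliminaries}\label{sec:prelim}

We write $xyz$ for the $P_3$ with \emph{center} $y$ and \emph{ends} $x,z$. As in~\cite{LPS}, the members of $\pkg$ and the vertex pairs contained in them are \emph{packed}, and all other pairs are \emph{non-packed}. The \emph{proto-clusters} are the vertex sets of the components of the spanning subgraph formed by the non-packed edges. We orient each packed edge away from the center of its packed $P_3$ and call it an \emph{arc}. An arc \emph{leaves} a vertex set if only its tail is in the set, and \emph{enters} it if only its head is.

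A \emph{clustering} of $U\subseteq V$ is a partition of $U$ into \emph{clusters}. It \emph{edits} the edges between clusters and the non-edges inside clusters. The \emph{excess} of a clustering of $V$ is its number of edits minus $|\pkg|$. A \emph{solution} is a clustering of $V$ with excess at most $\ell$. A $P_3$ receives exactly one edit if its center shares a cluster with an end, and at least two edits otherwise. This gives the following.

\begin{observation}\label{obs:zero}
A clustering of $V$ has excess $0$ if and only if it edits no non-packed pair and the center of each packed $P_3$ shares a cluster with at least one of its ends.
\end{observation}

Let $\val(C)$ be the number of edges minus the number of non-edges inside $C$. The \emph{value} of a clustering is the sum of $\val$ over its clusters. The number of edits is the number of edges minus the value. A clustering of maximum value is \emph{optimal}, and $\opt(F)$ denotes this maximum for a graph $F$. Moving a vertex to a cluster of its own cannot improve an optimal clustering, so we have a second observation.

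\begin{observation}\label{obs:half}
In an optimal clustering, each vertex is adjacent to at least half of the other vertices in its cluster. Hence each cluster induces a graph of diameter at most two, and a cluster with a vertex of degree $d$ has at most $2d+1$ vertices.
\end{observation}

To distribute the excess among the clusters, we \emph{charge} the following \emph{items} to a set $C\subseteq V$:
\begin{enumerate}[label=(\roman*),nosep]
\item each non-packed non-edge inside $C$, with amount $1$;
\item each non-packed edge with exactly one endpoint in $C$, with amount $1/2$;
\item each packed $P_3$ that meets $C$ in exactly its center, with amount $1$;
\item each packed $P_3$ that meets $C$ in exactly its two ends, with amount $1$.
\end{enumerate}
The total amount is the \emph{penalty} $\pen(C)$. A nonempty set is \emph{clean} if its penalty is $0$ and \emph{dirty} otherwise. The penalty of a clustering is the sum of the penalties of its clusters. Let $w(v)$ be the number of packed $P_3$s with center $v$ plus half the number of non-packed edges at $v$, and let $w(U)=\sum_{v\in U}w(v)$.

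\begin{lemma}\label{lem:pen}
For every $C\subseteq V$ we have $\pen(C)=w(C)-\val(C)$. Consequently, a clustering of $U$ is optimal for $G[U]$ if and only if it has minimum penalty. The penalty of a clustering of $V$ equals its excess, and a solution has at most $2\ell$ dirty clusters.
\end{lemma}
\begin{proof}
A non-packed pair contributes to $w(C)-\val(C)$ exactly the amount given by (i) and (ii). A packed path $xyz$ contributes
\[[y\in C]-[x,y\in C]-[y,z\in C]+[x,z\in C],\]
where brackets denote indicators. This is $1$ in cases (iii) and (iv) and $0$ otherwise. For the last sentence, note that $w(V)=|E|-|\pkg|$ and that a dirty set has penalty at least $1/2$.
\end{proof}

\section{Intuition}\label{sec:intuition}

By Observation~\ref{obs:zero}, when $\ell=0$ each center has to choose one of its ends, and no sequence of choices may connect the endpoints of a non-packed non-edge. Two choices can easily be made to conflict, which expresses clauses of size two. For hardness we need three choices that conflict although any two of them are compatible. This requires clusters with three or more vertices, and all their pairs that are not forced together must be packed. Translates of the triple $\{0,1,3\}$ achieve this cheaply. They cover each pair of integers at distance at most three exactly once, leave the pairs at distance four uncovered, and use each integer three times. Seven translates suffice for a clause.

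With two paths per vertex, a clean set that no arc enters can be removed at once. Any other clean set has a vertex with only one packed $P_3$ left for pairs inside the set, and this leaves three possible forms. As a result, overlapping clean sets line up in paths and cycles, which we call zones. Many arcs may enter a zone, so the zones can form a complicated network. However, only a constant number of arcs \emph{leave} a zone. We therefore start at the zones that cannot be partitioned into clean sets and follow leaving arcs. Each cluster that takes us to a new zone is dirty, so the search ends after $O(\ell)$ steps.

\section{NP-hardness for tight $1/3$-integral packings}\label{sec:hard}

We reduce from the following variant of \textsc{Planar 3-SAT}~\cite{Lichtenstein}, shown to be NP-complete by Dahlhaus et al.~\cite{DJPSY}. The input is a CNF formula $\Phi$ with a planar variable--clause incidence graph. Each clause has two or three literals, on distinct variables. Each variable has three occurrences, two of one sign and one of the other. By negating variables, we may assume that each occurs twice positively and once negatively.

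\subsection{Construction}

We list the members of $\pkg$. The graph $G$ consists of exactly their vertices and edges; see Figure~\ref{fig:gadgets}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,scale=0.95,
 v/.style={circle,draw,inner sep=0pt,minimum size=5.5mm,font=\small},
 t/.style={v,fill=gray!30}]
\begin{scope}[xshift=-5.2cm]
\node[v] (a) at (0,1.5) {$a$};
\node[v] (b1) at (-1.2,1) {$b_1$}; \node[v] (b2) at (1.2,1) {$b_2$};
\node[t] (e1) at (-1.2,2) {$e_1$}; \node[t] (e2) at (1.2,2) {$e_2$};
\node[v] (f1) at (-1.2,0) {$f_1$}; \node[t] (f2) at (1.2,0) {$f_2$};
\foreach \x/\y in {a/b1,a/b2,a/e1,a/e2,b1/e1,b1/f1,b2/e2,b2/f2}
 \draw[->] (\x)--(\y);
\end{scope}
\foreach \i in {0,2,4,6} \node[v] (u\i) at (0.8*\i,0) {$u_{\i}$};
\foreach \i in {1,3,5,7,9} \node[v] (u\i) at (0.8*\i,1) {$u_{\i}$};
\node[t] (u8) at (6.4,0) {$r_3$};
\node[v] (p) at (-0.8,1) {$p$}; \node[v] (pp) at (-1.6,0) {$p'$};
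\node[v] (q) at (6.4,2) {$q$}; \node[v] (qq) at (8,0) {$q'$};
\node[t] (r1) at (0,2) {$r_1$}; \node[t] (r2) at (4.8,2) {$r_2$};
\foreach \x/\y in {u1/u0,u1/u3,u2/u1,u2/u4,u3/u2,u3/u5,u4/u3,u4/u6,
 u5/u4,u5/u7,u6/u5,u6/u8,u7/u6,u7/u9,u0/p,u0/pp,p/u1,p/r1,u9/q,u9/qq,q/u7,q/r2}
 \draw[->] (\x)--(\y);
\end{tikzpicture}
\caption{The gadgets for a variable and for a clause of size three. Terminals are gray.}
\label{fig:gadgets}
\end{figure}

\paragraph{Variable gadget.}
Each variable gets seven new vertices $a,b_1,b_2,e_1,e_2,f_1,f_2$ and the paths
\[b_1ab_2,\qquad e_1ae_2,\qquad e_1b_1f_1,\qquad e_2b_2f_2.\]
The \emph{terminals} of its two positive occurrences are $e_1$ and $f_2$, one for each. The terminal of its negative occurrence is $e_2$.

\paragraph{Clause gadget.}
A clause whose literals have terminals $r_1,r_2$ gets a new vertex $g$ and the path $r_1gr_2$. A clause whose literals have terminals $r_1,r_2,r_3$ gets new vertices $u_0,\dots,u_7,u_9,p,p',q,q'$. We put $u_8=r_3$ and add the paths
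\[u_{i-1}u_iu_{i+2}\quad(1\le i\le7),\qquad p'u_0p,\qquad u_1pr_1,\qquad q'u_9q,\qquad u_7qr_2.\]

\begin{lemma}\label{lem:valid}
The family $\pkg$ is a $1/3$-integral modification-disjoint packing of induced $P_3$s. The graph $G$ is planar and has maximum degree four.
\end{lemma}
\begin{proof}
The three pairs of $u_{i-1}u_iu_{i+2}$ have index differences $1$, $2$, and $3$, so each pair determines $i$. The other four paths of that gadget contain one vertex $u_j$ each, these vertices are distinct, and two of these paths can share only $p$ or $q$. The paths of a variable gadget pairwise share at most one vertex, and so do any two gadgets. Thus no pair lies in two listed paths. As $G$ has no further edges, the paths are induced.

Within a gadget, a vertex lies in at most three paths. A terminal lies in at most two paths of its variable gadget and in one path of a clause gadget. A vertex $a$ has degree four. Every other vertex is the center of at most one path and thus has degree at most four.

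All gadgets are outerplanar, as their blocks are edges, triangles, and the square of the path $u_1\cdots u_7$. Take a plane drawing of the incidence graph and replace each node by a disk containing its gadget, with its own copies of the terminals on the boundary. There are at most three terminals, so a reflection gives them the required cyclic order. Join the two copies of each terminal along the corresponding edge of the drawing, and contract. This yields a plane drawing of $G$.
\end{proof}

\subsection{Correctness}

\begin{lemma}[Completeness]\label{lem:complete}
If $\Phi$ is satisfiable, then $(G,\pkg,0)$ is a yes-instance.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. For a true variable take the clusters $\{a,b_2,e_2\}$ and $\{b_1,f_1\}$. For a false variable take $\{a,b_1,e_1\}$ and $\{b_2,f_2\}$. No terminal of a true literal has been used.

In each clause select the terminal $r_i$ of one true literal. For a clause of size two take $\{g,r_i\}$. For a clause of size three take the clusters in row $i$:
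\[
\begin{array}{c|lllll}
1&\{p,r_1\}&\{u_0,p'\}&\{u_1,u_2,u_3\}&\{u_4,u_5,u_6\}&\{u_7,u_9,q\}\\
2&\{p,u_0,u_1\}&\{u_2,u_3,u_4\}&\{u_5,u_6,u_7\}&\{u_9,q'\}&\{q,r_2\}\\
3&\{p,u_0,u_1\}&\{u_2,u_3,u_4,u_5\}&\{u_6,r_3\}&\{u_7,u_9,q\}.
\end{array}
\]
All remaining vertices become singletons. The clusters are disjoint because each terminal belongs to one clause. Every pair inside a listed cluster is packed, and so is every edge of $G$. In each case, every packed path has an end in the cluster of its center. By Observation~\ref{obs:zero} the excess is $0$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If $(G,\pkg,0)$ is a yes-instance, then $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
Fix a solution and write $x\sim y$ if $x$ and $y$ share a cluster. We use Observation~\ref{obs:zero} throughout. Call a terminal \emph{taken} if it shares a cluster with its unique neighbor in its clause gadget. That neighbor forms a non-packed non-edge with every other vertex of the terminal's variable gadget. Hence a taken terminal is separated from the rest of its variable gadget.

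Set a variable to false exactly if its terminal $e_2$ is taken. In that case the paths $e_1ae_2$ and $e_2b_2f_2$ force $a\sim e_1$ and $b_2\sim f_2$, so neither positive terminal is taken. Thus every taken terminal belongs to a true literal.

It remains to find a taken terminal in each clause. For size two, the path $r_1gr_2$ provides one. Suppose that a clause of size three has none. Then $p\sim u_1$, $q\sim u_7$, and $u_6\sim u_5$. Since $pu_2$ and $qu_5$ are non-packed non-edges, $u_2\not\sim u_1$ and $u_5\not\sim u_7$. The paths $u_1u_2u_4$ and $u_4u_5u_7$ now force $u_2\sim u_4\sim u_5$. So $u_2\sim u_6$, although $u_2u_6$ is a non-packed non-edge. This is a contradiction.
\end{proof}

The problem is in NP and the construction takes polynomial time. Lemmas~\ref{lem:valid}--\ref{lem:sound} therefore prove Theorem~\ref{thm:hard}.

\section{Fixed-parameter algorithm for half-integral packings}\label{sec:fpt}

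From now on $\pkg$ is half-integral. In particular, each vertex is in at most four packed pairs. Whenever $\ell$ becomes negative, we reject the current instance.

\subsection{Simple reduction rules}

To \emph{extract} a set $C$, delete it from $G$, delete from $\pkg$ the $h$ paths that meet it, and replace $\ell$ by $\ell+h-d$. Here $d$ counts the non-edges inside $C$ and the edges with exactly one endpoint in $C$. Each deleted path contains such a pair, so $\ell$ does not increase. The new instance has a solution if and only if the old one has a solution in which $C$ is a cluster. A rule is \emph{safe} if it preserves the answer. Our first rule is in the spirit of the local rules of~\cite{BFK}.

\begin{reduction}\label{rr:closed}
If no arc enters a clean set $C$, extract $C$.
\end{reduction}

Call a proto-cluster \emph{large} if it has at least $19$ vertices.

\begin{reduction}\label{rr:large}
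If a large proto-cluster $C$ contains no non-packed non-edge, extract $C$.
\end{reduction}

\begin{lemma}
Both rules are safe and can be applied exhaustively in polynomial time.
\end{lemma}
\begin{proof}
Let $\PP$ be a clustering of $V$. Obtain $\PP'$ by removing the vertices of $C$ from their clusters and adding $C$ as a cluster. We show that $\PP'$ makes no more edits than $\PP$. Call a pair \emph{changed} if exactly one of the two clusterings edits it. Every changed pair meets $C$. For both rules, $\PP'$ edits no non-packed pair that meets $C$.

For Rule~\ref{rr:closed}, each packed $P_3$ that meets $C$ has its center in $C$ and, by (iii), also an end. So $\PP'$ edits it exactly once, whereas $\PP$ edits it at least once.

For Rule~\ref{rr:large}, it suffices to show that at most half of the changed pairs are packed. Suppose that some $D\in\PP$ has $|C\cap D|\ge8$, and put $X=C\triangle D$. Every changed pair meets $X$, so at most $4|X|$ of them are packed. All pairs between $X$ and $C\cap D$ are changed, and there are at least $8|X|$ of them. If there is no such $D$, then $\PP$ separates each vertex of $C$ from at least twelve other vertices of $C$. At least eight of these pairs are non-packed. Hence at least $4|C|$ changed pairs are non-packed, and at most $4|C|$ are packed.

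Finally, by (i) and (ii), a clean set is a union of proto-clusters between which all pairs are packed. It is thus a single proto-cluster or has at most eight vertices. So all clean sets can be listed in polynomial time.
\end{proof}

An instance is \emph{reduced} if neither rule applies. In a reduced instance no clean set meets a large proto-cluster. Vertices outside large proto-clusters have degree at most $17+4=21$.

\subsection{Structure of clean sets}

In this and the next subsection the instance is reduced. A vertex is \emph{loose} if it forms a proto-cluster by itself. A proto-cluster is \emph{proper} if it has at least two vertices.

\begin{lemma}\label{lem:forms}
A clean set $C$ that is not a proto-cluster has one of the following forms.
\begin{enumerate}[label=(\alph*),nosep]
\item $C$ consists of loose vertices and is contained in a packed $P_3$.
\item $C=Z\cup\{s\}$, where $Z$ is a proper proto-cluster and $s$ is loose.
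\item $C=Z\cup\{s,t\}$, where $Z$ is a proto-cluster of size two, $s$ and $t$ are loose, and some packed $P_3$ consists of $s$, $t$, and a vertex of $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Some arc enters $C$, say at $v$. By (iv), its packed $P_3$ meets $C$ only in $v$. Let $Z\subsetneq C$ be the proto-cluster of $v$. All pairs between $Z$ and $C\setminus Z$ are packed, so $C\setminus Z$ lies in the second packed path $P$ through $v$. Thus $C\setminus Z$ has one or two vertices and contains no non-packed edge. Being a union of proto-clusters, it consists of loose vertices.

If $Z=\{v\}$ we get (a). If $Z$ is proper and $|C\setminus Z|=1$ we get (b). Otherwise $Z$ is proper and $C\setminus Z=\{s,t\}$. Then $Z\setminus\{v\}$ lies in the second packed path through $s$ and in the second packed path through $t$. These two paths differ because $st$ belongs to $P$. So $|Z\setminus\{v\}|=1$, which gives (c).
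\end{proof}

A \emph{satellite} of a proper proto-cluster $Z$ is a loose vertex that lies in a common clean set with $Z$. The counting in the next lemma goes back to the analysis of the case $\ell=0$ in~\cite{LPS}, where the configurations that we call knots below also occur.

\begin{lemma}\label{lem:sat}
A satellite of $Z$ lies in two packed $P_3$s. Both meet $Z$, and together they cover $Z$. If $|Z|\ge3$, then $Z$ has at most one satellite.
\end{lemma}
\begin{proof}
All pairs between the satellite and $Z$ are packed. One path cannot cover them all, since $Z$ would then consist of a single packed pair and would not be a proto-cluster. This proves the first two statements and shows $|Z|\le4$. Each satellite lies in $|Z|-2$ packed paths whose other two vertices are in $Z$. Two satellites would leave at most one non-packed pair in $Z$ if $|Z|=3$, and at most two if $|Z|=4$. These are too few to connect $Z$.
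\end{proof}

Let $Z=\{v,v'\}$ be a proto-cluster. No packed path contains both $v$ and $v'$. Define a bipartite graph $B_Z$ whose nodes are the packed paths through $v$ on one side and those through $v'$ on the other. Each satellite of $Z$ gives an edge between its two paths. Two paths share at most one vertex, so $B_Z$ is a subgraph of a four-cycle.

If two edges of $B_Z$ share a node, we call $Z$ together with all its satellites a \emph{knot}. The edges of $B_Z$ then form a path of length two or three, or a four-cycle. So each satellite in the knot lies in a packed path with another satellite and a vertex of $Z$. By Lemma~\ref{lem:sat}, it is not a satellite of any other proto-cluster. Hence knots are pairwise disjoint. A knot has at most six vertices, and every clean set of form (c) lies in a knot.

\subsection{Decomposition into path-like zones}

The \emph{cells} are the knots and the proto-clusters not contained in knots. They partition $V$, and each non-packed edge lies inside a cell. An edge is \emph{live} if some clean set contains both its endpoints. Two distinct cells are \emph{neighbors} if a live edge joins them.

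\begin{lemma}\label{lem:cells}
Each cell $K$ has at most two neighbors. If it has two, and $\widehat K$ is the union of $K$ and its neighbors, then
\begin{enumerate}[label=(\arabic*),nosep]
\item every arc with tail in $K$ has its head in $\widehat K$, and
\item every vertex of $K$ lies in a packed $P_3$ whose center is in $\widehat K$.
\end{enumerate}
Moreover, of any two neighboring cells, at least one is a single vertex.
\end{lemma}
\begin{proof}
\emph{Case 1: $K$ is a knot with proper proto-cluster $Z$.}
Every clean set that meets $Z$ lies in $K$. So a live edge from $K$ to another cell is incident with a satellite. Its packed path is a non-isolated node of $B_Z$. A node of degree two lies inside $K$. There are at most two nodes of degree one, and each has exactly one vertex outside $K$. Thus $K$ has at most two neighbors. If it has two, then all packed paths through satellites lie inside $\widehat K$. These paths cover $K$, which gives (2). For (1), it remains to consider a packed path with center in $Z$. By (iii) it has an end in any clean set containing $Z$. This end is not in $Z$, so it is a satellite, and the path lies inside $\widehat K$.

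\emph{Case 2: $K=Z$ is a proper proto-cluster.}
Every neighbor contains a satellite of $Z$. There is at most one satellite if $|Z|\ge3$. If $|Z|=2$, there are at most two, since the edges of $B_Z$ form a matching. Suppose that there are two satellites $s$ and $t$. As form (c) is excluded, $Z\cup\{s\}$ and $Z\cup\{t\}$ are clean. The two packed paths through $s$ and the two through $t$ are distinct, so they are all the packed paths that meet $Z$. Let $P$ be one through $s$. It meets $Z\cup\{s\}$ in exactly two vertices, and by (iv) one of them is its center. It meets $Z\cup\{t\}$ only in its vertex from $Z$, which by (iii) is not its center. Hence its center is $s$. Likewise, the paths through $t$ have center $t$. So no arc has its tail in $Z$, and (1) and (2) follow.

\emph{Case 3: $K=\{s\}$.}
If $s$ is not a center, then it has degree at most two, and all its edges are arcs with head $s$. The claims follow at once. Otherwise (2) is trivial. Let $P$ be any packed path with center $s$. Consider a live edge $su$ and a clean set $C$ containing it. The set $C$ has form (a) or (b), and by (iii) it contains an end $x$ of $P$. In form (a), $C$ lies in the packed path containing $sx$, so $u$ is an end of $P$. In form (b), $u$ and $x$ lie in the same proto-cluster. Thus every neighbor of $K$ contains an end of $P$. There are therefore at most two neighbors, and if there are two, both ends of $P$ lie in $\widehat K$. Since $P$ was arbitrary, (1) holds.

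For the last statement, take a live edge between two cells. It lies in a clean set of form (a) or (b). In form (b) it joins $s$ to $Z$. A knot containing $s$ would also contain $Z$, so $\{s\}$ is a cell. In form (a) it joins two loose vertices. If they were in two different knots, then by Lemma~\ref{lem:sat} the packed path containing the edge would also meet two proper proto-clusters. It would then have four vertices.
\end{proof}

The neighbor relation thus arranges the cells in paths and cycles. The union of the cells in one such component is a \emph{zone}. A cell with two neighbors is \emph{inner}, and any other cell is an \emph{end cell}. A zone is \emph{deficient} if it has no partition into clean sets. We record what we need about zones.

\begin{enumerate}[label=(Z\arabic*)]
\item A zone has at most two end cells. A large proto-cluster is a deficient zone consisting of one end cell. All other cells have at most $18$ vertices.
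\item An edge between two distinct cells that are not neighbors is an arc with its tail in an end cell, by Lemma~\ref{lem:cells}(1). This applies in particular to all edges between zones.
\item A clean set that induces a connected graph lies in one zone. Hence, in an optimal clustering of $V$, every cluster that meets two zones is dirty, and every deficient zone meets a dirty cluster.
\item If the center of a packed $P_3$ lies in a zone that is not deficient, then by (iii) so does one of its ends.
\end{enumerate}

A \emph{candidate} is a set of at most $43$ vertices that induces a connected graph. By Observation~\ref{obs:half}, an optimal clustering of a graph of maximum degree at most $21$ consists of candidates. In such a graph each vertex lies in $O(1)$ candidates.

\begin{lemma}\label{lem:dp}
Let $W$ be a zone other than a large proto-cluster, and let $U\subseteq W$. An optimal clustering of $G[U]$ can be found in polynomial time. In particular, the deficient zones can be found in polynomial time.
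\end{lemma}
\begin{proof}
Order $U$ as $v_1,\dots,v_m$, cell by cell along the path or cycle. Consider the cut between $\{v_1,\dots,v_{i-1}\}$ and the rest. By (Z2), an edge of $G[U]$ across it has an endpoint in the cell of $v_i$, in the first cell, or in the last cell of $W$. So there are $O(1)$ such edges.

Any partition into candidates is obtained by repeatedly removing a candidate that contains the first remaining vertex. Suppose that this vertex is $v_i$. A removed vertex $v_j$ with $j>i$ lies in a candidate that also contains an edge across the above cut. Only $O(1)$ vertices have this property. Hence only $O(m)$ different sets of remaining vertices occur, and dynamic programming over these sets maximizes the value. By Lemma~\ref{lem:pen}, $W$ is deficient exactly if an optimal clustering of $G[W]$ has positive penalty.
\end{proof}

The next lemma is the reason why we may ignore entering arcs.

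\begin{lemma}\label{lem:restrict}
Let $A$ be a union of zones that includes all deficient zones, and let $C\subseteq V$. Every item charged to $C\cap A$ either
\begin{itemize}[nosep]
\item is a packed $P_3$ with an arc that lies inside $C$ and leaves $A$, or
\item is charged to $C$ with the same amount and has no vertex in $C\setminus A$.
\end{itemize}
In particular, $\pen(C\cap A)-\pen(C)$ is at most the number of arcs inside $C$ that leave $A$.
\end{lemma}
\begin{proof}
Items of type (i) satisfy the second alternative. So do items of type (ii), because a non-packed edge lies in one zone. An item of type (iii) satisfies the first alternative if it has an end in $C$, and the second otherwise. An item of type (iv) has both ends in $A$, so by (Z4) its center is in $A$. The center is therefore not in $C$, and the second alternative holds.
\end{proof}

\subsection{The search tree}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
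\emph{Phase 1: bounding the degree.}
Apply Rules~\ref{rr:closed} and~\ref{rr:large} exhaustively. If a large proto-cluster remains, it contains a non-packed non-edge. Among all paths of non-packed edges whose endpoints form a non-packed non-edge, take a shortest one, $v_0\cdots v_r$. By minimality, $v_0v_j$ is packed for $2\le j<r$, so $r\le6$. Every clustering edits $v_0v_r$ or an edge of this path. We branch over these at most seven non-packed pairs. In each branch we toggle the pair, decrease $\ell$ by one, and repeat the phase. The packing stays valid, and the instance has a solution if and only if some branch has one. We end with at most $7^\ell$ reduced instances that have no large proto-cluster, and hence have maximum degree at most $21$.

\emph{Phase 2: guessing clusters between zones.}
For each of these instances, compute the zones. Declare the deficient zones \emph{active} and set $\DD=\emptyset$. As long as there is an unprocessed active zone $W$, process it as follows. For each arc leaving $W$, branch into the following options: do nothing, or choose a candidate containing the arc, add it to $\DD$ unless it is already there, and activate all zones that it meets. Abandon a branch as soon as more than $86\ell$ zones are active or two distinct members of $\DD$ intersect. When all active zones are processed, extend $\DD$ by an optimal clustering of $G[W\setminus\bigcup\DD]$ for every zone $W$, using Lemma~\ref{lem:dp}. Accept if the result has excess at most $\ell$.

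By (Z1) and (Z2), at most $2\cdot18\cdot4$ arcs leave a zone. Processing a zone thus creates $O(1)$ branches, and the search tree has $2^{O(\ell)}$ nodes. This gives the running time.

\emph{Correctness.}
The algorithm accepts only if it has found a solution. Conversely, let $\PP$ be an optimal clustering of an instance in Phase~2, with excess at most $\ell$. Follow the branch that, for each arc considered, chooses the cluster of $\PP$ containing the arc if there is one, and does nothing otherwise. Then $\DD\subseteq\PP$. By (Z3), each active zone meets a dirty cluster of $\PP$. So at most $2\ell\cdot43$ zones become active, and the branch is not abandoned.

Let $A$ be the union of the active zones at the end. No cluster of $\PP$ contains an arc that leaves $A$. Restrict all clusters of $\PP$ to $A$, and partition each zone outside $A$ into clean sets. By Lemma~\ref{lem:restrict} the penalty does not increase, and the members of $\DD$ are unchanged. For $C\in\PP\setminus\DD$, the set $C\cap A$ contains no edge between different zones, since such an edge would be an arc leaving an active zone. Splitting $C\cap A$ by zones therefore does not decrease the value. We obtain a solution that contains $\DD$ and whose other clusters each lie in one zone. The clustering computed in this branch is at least as good.
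\end{proof}

\section{Polynomial kernel for half-integral packings}\label{sec:kernel}

The kernel is computed in three steps. We bound the number of deficient zones, discard the zones that are far from them, and shorten the remaining zones.

\subsection{Bounding the number of deficient zones}

We cannot branch as in Phase~1. Instead we use a variant of the common-neighbor rule of Gramm et al.~\cite{GGHN}. Here $N[v]$ is the closed neighborhood of $v$.

\begin{reduction}\label{rr:degree}
Let $d=\ell+2$. If a vertex $v$ has degree at least $4d$, extract $\{u\in V:|N[u]\triangle N[v]|\le2d\}$.
\end{reduction}

\begin{lemma}
Rule~\ref{rr:degree} is safe.
\end{lemma}
\begin{proof}
Consider any solution. A vertex is incident with at most $d$ edits, since at least $|\pkg|-2$ packed paths avoid it and each receives an edit. Let $C$ be the cluster of $v$. If $u\in C$, then both $N[u]$ and $N[v]$ differ from $C$ in at most $d$ vertices, so $|N[u]\triangle N[v]|\le2d$. If $u\notin C$, then
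\[|N[v]\setminus N[u]|\ge|N[v]|-|N[v]\setminus C|-|N[u]\cap C|>4d-d-d.\]
The extracted set is thus a cluster of every solution.
\end{proof}

Apply Rules~\ref{rr:closed}--\ref{rr:degree} exhaustively, and let $L$ be the union of the large proto-clusters. All degrees are at most $4\ell+7$. By Observation~\ref{obs:half}, the dirty clusters of an optimal clustering of a yes-instance cover at most $M=2\ell(8\ell+15)$ vertices. They cover $L$ and meet every deficient zone. We reject if $|L|>M$ or if more than $M$ zones are deficient.

\subsection{Discarding distant zones}

Let $A_0$ be the union of the deficient zones. Given $A_i$, let $X_i$ be the union of its end cells. Obtain $A_{i+1}$ from $A_i$ by adding every zone that has a vertex at distance at most two from $X_i$. Let $\rho$ be the least positive integer with $(173/172)^{\rho-1}>2\ell$.

Suppose that $A_i$ has $z_i$ zones. Then $L\subseteq X_i$ and $|X_i|\le M+36z_i$. Every vertex has at most $21$ neighbors outside $L$, so $z_{i+1}\le z_i+22^2(M+36z_i)$. Hence $z_i\le2^{O(i)}M$. As $\rho=O(\log(\ell+2))$, both $z_\rho$ and $|X_\rho|$ are polynomial in $\ell$.

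\begin{lemma}\label{lem:local}
The instance has a solution if and only if $\opt(G[A_\rho])\ge w(A_\rho)-\ell$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pen}, the inequality says that $A_\rho$ has a clustering of penalty at most $\ell$. Every zone outside $A_0$ has a partition into clean sets, so such a clustering extends to a solution. For the same reason, for the converse it suffices to find a clustering of penalty at most $\ell$ of some $A_i$ with $i\le\rho$.

Let $\PP$ be an optimal clustering of $V$ with excess at most $\ell$. For $i\ge1$, let $\DD_i$ consist of its clusters that contain an arc leaving $A_i$. A cluster $C\in\DD_i$ meets $X_i$ by (Z2). It avoids $X_{i-1}$, because it has diameter at most two and is not contained in $A_i$. So the families $\DD_i$ are pairwise disjoint. Their members are dirty and avoid $L$. Each member has at most $43$ vertices and thus contains at most $86$ arcs, as a vertex is the head of at most two arcs.

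\smallskip
\emph{Claim. If $1\le i<j$ and $C\in\DD_j$, then $\pen(C\cap A_i)\le\pen(C)-1/2$.}

The cluster $C$ avoids $X_i$, so it contains no arc leaving $A_i$. Put $C'=C\setminus A_i$. By Lemma~\ref{lem:restrict}, it suffices to find an item that is charged to $C$ and meets $C'$. Suppose that there is none.

Take an arc inside $C$ that leaves $A_j$, with tail $y$ and head $x$. Both vertices are in $C'$, since $y$ is in an end cell and $x\notin A_j$. The edge $xy$ joins two zones, so it is not live. Hence $C$ is dirty, and our assumption gives $C\cap A_i\neq\emptyset$.

Fix any $u\in C\cap A_i$, and let $v\in C'$. The pair $uv$ is not a non-packed edge, as it joins two zones. It is not a non-packed non-edge, as it would be charged to $C$. So it lies in a packed path $Q_v$. The center of $Q_v$ is in $C$, as otherwise $Q_v$ would be charged by (iv). The center is not in $C\cap A_i$, as then its arc to $v$ would leave $A_i$. So the center is in $C'$.

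The vertex $u$ lies in an inner cell. By Lemma~\ref{lem:cells}(2), one packed path through $u$ has its center in $A_i$. All $Q_v$ are therefore the same path $Q$, with vertex set $\{u,x,y\}$, and $C'=\{x,y\}$. The pair $xy$ determines $Q$, and $u$ was arbitrary, so $C=\{u,x,y\}$.

Now consider an item charged to $\{x,y\}$. It is a non-packed edge or a packed path other than $Q$, and it contains $x$ or $y$. So it avoids $u$ and is also charged to $C$, contrary to our assumption. Hence $\{x,y\}$ is clean and $xy$ is live. This contradiction proves the claim.

\smallskip
Put $t_i=\sum_{j\ge i}|\DD_j|$, so that $t_1\le2\ell$. By Lemma~\ref{lem:restrict} and the claim, the restriction of $\PP$ to $A_i$ has penalty at most
\[\ell+86|\DD_i|-t_{i+1}/2.\]
Suppose that this exceeds $\ell$ for all $1\le i\le\rho$. Then $t_i=|\DD_i|+t_{i+1}>\frac{173}{172}\,t_{i+1}$ for all these $i$. In particular $t_\rho\ge1$, and so $t_1\ge(173/172)^{\rho-1}>2\ell$, a contradiction.
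\end{proof}

\subsection{Shortening the zones}

The last step is an elementary case of protrusion replacement~\cite{Meta}.

\begin{lemma}\label{lem:glue}
Let $F$ be an induced subgraph of a graph $J$, and let $p,q$ have distance at least three in $F$. Suppose that no vertex of $I=V(F)\setminus\{p,q\}$ has a neighbor outside $F$, and put $R=J-I$. Then
\[\opt(J)=\max_{X\subseteq\{p,q\}}\Bigl(\opt(F-X)+\opt\bigl(R-(\{p,q\}\setminus X)\bigr)\Bigr).\]
\end{lemma}
\begin{proof}
The right side is the best value of a clustering in which each cluster lies in $F$ or in $R$. Suppose that a cluster $C$ meets both $I$ and $V(J)\setminus V(F)$. A vertex of $C\cap I$ is adjacent to at most one of $p,q$. It thus has at most one neighbor and at least one non-neighbor in $C\setminus I$. Splitting $C$ into $C\cap I$ and $C\setminus I$ does not decrease the value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
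Put $J=G[A_\rho]$ and $\tau=w(A_\rho)-\ell$. This is an integer, since no non-packed edge joins two zones. By Lemma~\ref{lem:local}, we have to preserve whether $\opt(J)\ge\tau$.

Within $A_\rho$, mark all end cells, all cells containing the head of an arc with tail in $X_\rho$, and one arbitrary cell of each zone. The number of vertices in marked cells is polynomial in $\ell$. So is the number of \emph{runs}, by which we mean maximal sequences of consecutive unmarked cells. Each cell of a run has at most $18$ vertices. By (Z2), its edges in $J$ lead only to itself and to the cells directly before and after it. By Lemma~\ref{lem:cells}, one of any two consecutive cells is a single vertex. We use only these three properties from now on.

Let $p_0,\dots,p_m$ be the single-vertex cells of a run, in order. Let $F_j$ be the subgraph induced by the cells from $p_0$ to $p_j$. It has at most $19j+1$ vertices, and for $j\ge3$ it satisfies the hypothesis of Lemma~\ref{lem:glue} with $p=p_0$ and $q=p_j$. Its \emph{signature} is the triple of numbers
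\[\opt(F_j)-\opt(F_j-X)\qquad\text{for }X=\{p_0\},\ \{p_j\},\ \{p_0,p_j\}.\]
Deleting a vertex never increases $\opt$, and decreases it by at most the degree of the vertex. So these numbers are integers between $0$ and $36$.

If $m\ge3+37^3$, we find by brute force indices $3\le j<j'\le3+37^3$ with equal signatures. Delete the cells strictly between $p_j$ and $p_{j'}$ and identify these two vertices. This replaces $F_{j'}$ by $F_j$. By Lemma~\ref{lem:glue}, $\opt(J)$ drops by exactly $\opt(F_{j'})-\opt(F_j)$, and we subtract the same amount from $\tau$. The shorter run keeps the three properties. After at most $n$ such steps, every run has $O(1)$ vertices.

Now $J$ has size polynomial in $\ell$, and $\opt(J)\ge\tau$ holds exactly if $k=|E(J)|-\tau$ edits suffice for $J$. If $k<0$ or $k\ge|E(J)|$, we output a trivial no-instance or yes-instance, respectively. Otherwise we output $(J,\emptyset,k)$, whose packing is half-integral. All steps take polynomial time.
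\end{proof}

\section{Conclusions}

The complexity of \CE\ above a modification-disjoint $P_3$ packing changes between two and three paths per vertex. It goes directly from a single-exponential algorithm and a polynomial kernel to NP-hardness without any excess.

The positive results tolerate a few violations of half-integrality. Suppose that each vertex $v$ lies in $c_v$ packed paths, and put $r=\sum_v\max\{0,c_v-2\}$. Dropping at most $r$ paths makes the packing half-integral and raises $\ell$ by at most $r$. So Theorems~\ref{thm:fpt} and~\ref{thm:kernel} hold for arbitrary packings with the parameter $\ell+r$.

It remains open whether half-integral packings admit a kernel with $O(\ell)$ vertices, as vertex-disjoint packings do~\cite{BFK}, and how small the base of the exponential running time can be made.

\end{document}
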